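# A short proof of uniqueness of equilibrium states for transitive three-dimensional flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lima, Obata and Poletti proved that a transitive $C^\infty$ three-dimensional flow with a Birkhoff section has a unique equilibrium state for every Hölder positive entropy potential. They deduced uniqueness of the measure of maximal entropy for transitive geodesic flows of positive entropy on surfaces. We give a simpler proof of both results. A bisection argument replaces the Ledrappier–Young formula, the absolute continuity of Pesin laminations and the dynamical Sard theorem. For geodesic flows, Stokes' formula replaces the existence theorem for Birkhoff sections.

## 1. Introduction

Throughout, $\varphi$ is the flow of a nowhere vanishing $C^\infty$ vector field $X$ on a closed 3-manifold $M$. "Measure" means invariant Borel probability measure. An *equilibrium state* of $\psi:M\to\mathbb R$ is a measure maximizing $h(\mu)+\int\psi\,d\mu$. We call $\psi$ a *positive entropy potential* if all its ergodic equilibrium states have positive entropy.

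A *Birkhoff section* is an immersed compact surface $\Sigma$ such that:

- $\partial\Sigma$ consists of periodic orbits;
- the interior of $\Sigma$ is embedded in $M\setminus\partial\Sigma$ and transverse to $X$;
- for some $T$, every orbit segment of duration $T$ meets $\Sigma$.

**Theorem.** *Let $\varphi$ be transitive, and assume one of the following:*

*(a) $\varphi$ has a Birkhoff section;*

*(b) $\varphi$ is the Reeb flow of a contact form $\lambda$, and $\ker\lambda$ contains a smooth line field.*

*Then every Hölder positive entropy potential has a unique equilibrium state $\mu$. It is Bernoulli times a (possibly trivial) rotation, and it is Bernoulli if $\varphi$ is a Reeb flow. Its support contains the support of every ergodic measure of positive entropy. In particular, $\mu$ has full support if one of these measures does.*

A geodesic flow on a surface $S$ satisfies (b): take the lines tangent to the fibres of $T^1S\to S$. Taking $\psi=0$ gives the following.

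**Corollary.** *A transitive geodesic flow of positive topological entropy on a closed $C^\infty$ surface has a unique measure of maximal entropy. This measure is Bernoulli. It has full support if some ergodic measure of positive entropy does.*

### Previous results

Case (a) is the main theorem of Lima, Obata and Poletti [LOP]. The Corollary, for orientable surfaces, is their main application. Earlier results for geodesic flows assumed, for instance, nonpositive curvature [Kn] or the absence of conjugate points [CKW].

The model for [LOP] is the theorem of Buzzi, Crovisier and Sarig on surface diffeomorphisms [BCS]. Lin and Tian [LT] recently proved uniqueness of the measure of maximal entropy, when it exists, for transitive $C^{1+\alpha}$ surface diffeomorphisms of positive entropy. They use Pesin-theoretic return rectangles and an entropy count in place of a Sard theorem. Their theorem does not cover flows, potentials or supports. To my knowledge, [LOP] contains the only previous proof of case (a) and of the Corollary.

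### What is new

General theory reduces the Theorem to one claim: any two ergodic measures of positive entropy are homoclinically related. Proving this claim is the work done in [LOP]. Here it is proved from the Smale horseshoe by elementary arguments.

| Step | In [LOP] | Here |
|---|---|---|
| Turn a crossing into a transverse intersection | Pesin blocks, Ledrappier–Young formula, Lipschitz holonomy via absolute continuity, dynamical Sard theorem [BCS, Thm 4.2] | Bisection and Taylor's formula (Lemma 1) |
| Find a crossing | Rectangles and the global return map | Rectangles and the implicit function theorem (Proposition 3) |
| Treat geodesic flows | Existence of Birkhoff sections, proved by curve shortening [CKMS, AM] | A winding number estimate and Stokes' formula (Section 6) |

Sections 3–5 prove case (a). Section 6 supplies the one extra argument needed for (b). Section 7, which is not needed for the Theorem, extends it to all transitive Reeb flows. As far as I know, that extension is new.

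### Credit for ideas

The reduction to homoclinic relations and the argument for the support follow [BCS, LOP]. Rectangles with stable and unstable sides are used for this purpose in [HHTU, BCS, LOP]. The idea that contact of finite order yields transversality nearby is familiar from analytic dynamics [CR], and orders of contact also enter the Sard theorem of [BCS]. The second estimate in (1) below is a form of the classical regularity of codimension-one stable laminations [HP]. Lemma 4 uses Hopf's secant argument [H].

## 2. Quoted results

We quote the same general theory as [LOP], together with the classical horseshoe theorem. None of these results assumes that $\varphi$ is transitive or relates different homoclinic classes.

**(Q1) Existence and the Bernoulli property.** Every continuous potential has an equilibrium state [N], and almost every ergodic component of an equilibrium state is again one. An ergodic equilibrium state of positive entropy for a Hölder potential is Bernoulli times a possibly trivial rotation. For a Reeb flow it is Bernoulli [LLS, Thms 1.1, 1.2].

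Ergodic measures of positive entropy are hyperbolic, by Ruelle's inequality. Two ergodic hyperbolic measures are *homoclinically related*, written $\mu\sim\nu$, if for $\mu$-a.e. $x$ and $\nu$-a.e. $y$ both $W^u(x)\cap W^s(y)$ and $W^s(x)\cap W^u(y)$ contain a transverse intersection. Here $W^s$ and $W^u$ include the flow direction. This is an equivalence relation [BCL, Prop. 10.1]. We identify a periodic orbit with the measure it carries.

**(Q2) Coding of one class** [BCL, Main Theorem and Thm 1.1; see also BCLLY]. Let $\mu$ be ergodic and let $0<\chi<h(\mu)$. There is a suspension flow $Y$ over an irreducible countable Markov shift, with Hölder roof bounded away from $0$ and $\infty$, and a Hölder map $\pi:Y\to M$ intertwining the flows, such that:

- $\pi$ is finite-to-one on a set that has full mass for every measure on $Y$, and hence preserves entropy;
- every ergodic $\nu\sim\mu$ with $h(\nu)>\chi$ lifts to a measure on $Y$.

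On such a $Y$, a bounded Hölder potential of finite pressure has at most one equilibrium state, and this state has full support [BS; LLS, Section 3].

**(Q3) Katok's theorem** [K]. Every ergodic measure $\mu$ of positive entropy is homoclinically related to a hyperbolic periodic orbit that has a transverse homoclinic point.

For flows, this form follows from [BCLLY, Thm 1.5]. The infinitely many periodic orbits of $Y$ project to periodic orbits related to $\mu$, and two distinct related orbits give a transverse homoclinic point by the inclination lemma.

**(Q4) The Smale horseshoe** ([M, Ch. III], with the stable manifold theorem [S, Ch. 6]). Let $q$ be a transverse homoclinic point of a hyperbolic periodic orbit $O$. Let $\Delta$ be a disc transverse to $X$ with $q$ in its interior, and let $U$ be a neighbourhood of the compact set $O\cup\varphi^{\mathbb R}(q)$.

Then there is a square $R\subset U\cap\operatorname{int}\Delta$, with smooth coordinates $(x,y)\in[0,1]^2$, containing disjoint vertical strips $V_0,V_1$ and disjoint horizontal strips $H_0,H_1$ with the properties below. A *vertical strip* is the closed region between two disjoint graphs of the form $x=u(y)$, $0\le y\le1$. Horizontal strips are defined symmetrically.

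1. The first return map $F$ to $R$ sends $V_i$ diffeomorphically onto $H_i$, along orbit segments contained in $U$.
2. For $\omega=(\omega_n)_{n\ge0}\in\{0,1\}^{\mathbb N}$, the *stable leaf*
$$W^s_\omega=\{z:F^nz\in V_{\omega_n}\text{ for all }n\ge0\}$$
is the graph $x=u_\omega(y)$ of a $C^\infty$ function, which depends continuously on $\omega$ in the $C^2$ topology. Vectors tangent to stable leaves are contracted by $DF^n$ at a uniform exponential rate. Prescribing only the first $n$ symbols defines a vertical strip.
3. The symmetric statements hold for the *unstable leaves* $W^u_\omega=\{z:F^{-n}z\in H_{\omega_n}\text{ for all }n\ge0\}$. Each stable leaf meets each unstable leaf exactly once, transversally.
4. The fixed point of $F$ in $V_0$ lies on a hyperbolic periodic orbit $P\sim O$. If $\omega$ is eventually $0$, then $W^s_\omega\subset W^s(P)$ and $W^u_\omega\subset W^u(P)$.

Concretely, $R$ is a small square centred at $q$, with axes along $W^u(O)$ and $W^s(O)$. The strips $V_0,V_1$ consist of the points that return after $N$ and $N+1$ turns near $O$, for a large $N$.

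## 3. A crossing yields a transverse intersection

**Lemma 1.** *Let $b:[0,1]\to R$ be a $C^\infty$ curve whose endpoints lie strictly on opposite sides of a stable leaf. Then $b$ has a transverse intersection with some stable leaf.*

*Proof.* Put $g_\omega(x,y)=x-u_\omega(y)$.

*Two estimates.* Suppose that $\omega'$ first differs from $\omega$ at index $n$. Let $v$ be tangent to $W^s_{\omega'}$ at a point $z$. We claim that, with a uniform constant $C$,
$$|g_\omega(z)|\ge e^{-C(n+1)},\qquad |dg_\omega(v)|\le C\,|g_\omega(z)|\,|v|. \tag{1}$$

Let $\sigma$ be the shift. On $V_{\omega_0}$, the functions $g_\omega$ and $g_{\sigma\omega}\circ F$ both vanish exactly on $W^s_\omega$, with nonzero differential. Hence $g_{\sigma\omega}\circ F=a_\omega g_\omega$, where
$$a_\omega(x,y)=\int_0^1\partial_x(g_{\sigma\omega}\circ F)\big(rx+(1-r)u_\omega(y),\,y\big)\,dr$$
vanishes nowhere. Since $a_\omega$ depends continuously on $\omega$ in the $C^1$ topology, compactness gives a uniform $C^1$ bound for $\log|a_\omega|$. Iterating, we get on $W^s_{\omega'}$
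$$\log|g_\omega|=\log|g_{\sigma^n\omega}|\circ F^n-\sum_{j<n}\log|a_{\sigma^j\omega}|\circ F^j .$$
The set $F^n(W^s_{\omega'})$ lies in the strip $V_i$ that does not contain $W^s_{\sigma^n\omega}$. On that strip, $\log|g_{\sigma^n\omega}|$ also has a uniform $C^1$ bound. So the right side is $O(n+1)$, and its derivative along $v$ is $O(\sum_j|DF^jv|)=O(|v|)$. This proves (1).

*Bisection.* By continuity of the leaves, there is a cylinder $Z_m$, of some length $m$, all of whose leaves separate the endpoints of $b$. For $\omega\in Z_m$, let $t(\omega)$ be the first time at which $b$ meets $W^s_\omega$. This time is strictly monotone in the left-to-right order of the leaves.

Every cylinder splits into two subcylinders, and the leaves of one lie to the left of the leaves of the other. On one of the two, the oscillation of $t$ is therefore at most half its oscillation on the whole cylinder. We obtain nested cylinders $Z_n$ of length $n\ge m$ with $\operatorname{diam}t(Z_n)\le2^{m-n}$.

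Let $\omega$ be their common point, and choose $\omega^n\in Z_n\setminus Z_{n+1}$. Put $t_*=t(\omega)$, $t_n=t(\omega^n)$ and $f=g_\omega\circ b$. By (1),
$$f(t_*)=0,\qquad 0<|t_n-t_*|\le2^{m-n},\qquad |f(t_n)|\ge e^{-C(n+1)}.$$
If all derivatives of $f$ vanished at $t_*$, Taylor's formula would give $f(t_n)=O(2^{-kn})$ for every $k$. So $t_*$ is a zero of finite order, and consequently $|f'(t_n)/f(t_n)|\to\infty$.

If $b'(t_n)$ is tangent to $W^s_{\omega^n}$ or is zero, then (1) gives $|f'(t_n)/f(t_n)|\le C\max|b'|$. Hence $b$ is transverse to $W^s_{\omega^n}$ at $t_n$ for all large $n$. ∎

## 4. Any two horseshoes are related

Call a smoothly embedded closed disc transverse to $X$ *small* if:

- in case (a), it is disjoint from $\Sigma$;
- in case (b), its $d\lambda$-area is less than the constant $\pi/K$ of Section 6.

Every non-periodic orbit passes through the interior of a small disc. In case (a), this is because such an orbit is not contained in the compact set $\Sigma$.

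Hypotheses (a) and (b) are used only in the next lemma.

**Lemma 2.** *Let $\Delta,\Delta'$ be small discs and let $c:[0,1]\to\Delta$ be a smooth immersion. Let $\tau:[0,1)\to\mathbb R$ be a smooth function such that $b(s)=\varphi^{\tau(s)}(c(s))$ is an injective curve in $\Delta'$. Then $\tau$ is bounded.*

*Proof in case (a).* The orbit segment from $c(s)$ to $b(s)$ has its endpoints off $\Sigma$. It avoids the invariant set $\partial\Sigma$, and it crosses the rest of $\Sigma$ transversally. The number $k$ of crossings is thus locally constant in $s$, hence constant. Therefore $|\tau|\le(k+1)T$. ∎

Case (b) is proved in Section 6.

**Proposition 3.** *Under the hypotheses of the Theorem, any two hyperbolic periodic orbits $O_1,O_2$ with transverse homoclinic points are homoclinically related.*

*Proof.* Assume $O_1\ne O_2$. Apply (Q4) to each orbit, with small discs $\Delta_1,\Delta_2$ and disjoint neighbourhoods $U_1,U_2$. We get squares $R_i$ and periodic orbits $P_i\sim O_i$.

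**Step 1: rectangles.** In $R_i$, take the four stable leaves with itineraries $1^n0^\infty$, $1\le n\le4$, and the two unstable leaves with itineraries $0^n1^\infty$, $n=1,2$. Let $D_i\subset V_1\cap H_0$ be the closed rectangle bounded by the two outermost of these stable leaves and by the two unstable leaves. Let $B_i\subset D_i$ be the band strictly between the two inner stable leaves.

The forward orbit of a point $z\in W^s_\omega$ stays in $U_i$. It returns to $R_i$ only at the points $F^kz\in H_{\omega_{k-1}}\cap V_{\omega_k}$, $k\ge1$. The word $01$ does not occur in $1^n0^\infty$. So a point on a stable side of $D_i$ never visits $D_1\cup D_2$ at a positive time. Symmetrically, a point on an unstable side never visits $D_1\cup D_2$ at a negative time.

Call an orbit segment running from $D_1$ to $D_2$ a *chord*. We have shown:

> (∗) A chord can meet a stable side of $D_1$ or $D_2$ only at its final point, and an unstable side only at its initial point.

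**Step 2: sliding a chord.** *Let $c:[0,1]\to D_1$ be a smooth embedded arc from the initial point of a chord to a stable side of $D_1$. Then the chord extends to a smooth family of chords with initial points $c(s)$, $0\le s\le s_1<1$, the last of which ends on a stable side of $D_2$.*

If the given chord ends on $\partial D_2$, then $s_1=0$ works, by (∗). Otherwise, the implicit function theorem continues it to a maximal interval $[0,s_1)\subset[0,1)$, with smooth duration $\tau(s)$ and final point $b(s)\in\operatorname{int}D_2$.

Consider the number of times $t\in(0,\tau(s))$ at which the chord lies in $D_1$. These crossings are transverse, and by (∗) they are interior to $D_1$. They stay away from $t=0$ because $D_1$ is compact and transverse to $X$. They stay away from $t=\tau(s)$ because $D_1\cap D_2=\emptyset$. So their number is locally constant, hence independent of $s$.

It follows that $b$ is injective. Indeed, if two chords of the family had the same final point, one would be a proper final segment of the other and would have fewer crossings.

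By Lemma 2, $\tau$ is bounded. So a sequence of these chords, with $s\to s_1$, converges to a chord starting at $c(s_1)$. The implicit function theorem at this limit chord extends the family smoothly to $s_1$. By (∗), no chord starts at $c(1)$, so $s_1<1$. Maximality gives $b(s_1)\in\partial D_2$, and by (∗) this point lies on a stable side. This proves Step 2.

Reversing time proves the same statement with the roles of $D_1$ and $D_2$, initial and final, stable and unstable exchanged.

**Step 3: two slides.** By transitivity, some chord ends in $B_2$. Slide its final point along a smooth arc inside $B_2$ towards an unstable side of $D_2$. By the reversed Step 2, we obtain a chord that starts on an unstable side of $D_1$ and still ends in $B_2$.

Now slide the initial point along that unstable side towards a corner. By Step 2, the final point traces a $C^\infty$ curve $b$ in $D_2$, running from $B_2$ to a stable side. The endpoints of $b$ lie on opposite sides of one of the two inner stable leaves. By Lemma 1, $b$ has a transverse intersection with a stable leaf.

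Thus the flow carries a piece of an unstable leaf of $R_1$ transversally across a stable leaf of $R_2$. This persists when both leaves are replaced by nearby leaves whose itineraries are eventually $0$. So $W^u(P_1)$ and $W^s(P_2)$ have a transverse intersection. Exchanging the indices gives $P_1\sim P_2$, and hence $O_1\sim O_2$. ∎

## 5. Proof of the Theorem

Let $\psi$ be a Hölder positive entropy potential. By (Q1) it has an ergodic equilibrium state $\mu$. This measure has positive entropy, so it has the stated Bernoulli properties.

Let $\nu$ be any ergodic measure of positive entropy. By (Q3) and Proposition 3, $\nu\sim\mu$. Apply (Q2) with $\chi<\min(h(\mu),h(\nu))$, so that both measures lift to $Y$.

Since $\pi$ preserves entropy, the pressure of $\psi\circ\pi$ is at most that of $\psi$. Any lift of an equilibrium state of $\psi$ is therefore an equilibrium state of $\psi\circ\pi$. By (Q2), the lift of $\mu$ is the only such state, and it has full support in $Y$. Hence
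$$\operatorname{supp}\nu\subset\overline{\pi(Y)}=\operatorname{supp}\mu ,$$
and $\nu=\mu$ if $\nu$ is also an equilibrium state. So $\mu$ is the only ergodic equilibrium state. By ergodic decomposition, it is the only equilibrium state. ∎

## 6. Geodesic flows: Lemma 2 in case (b)

The idea is as follows. For a Reeb flow, $\tau$ equals, up to a bounded error, the area enclosed by $b$, counted with multiplicity. The tangent of $b$ turns by at most a constant times $|\tau|$, and this bounds the multiplicity. In a disc of small area, these two facts bound $\tau$.

Below, $\arg$ denotes a continuous determination of the argument, and $\operatorname{osc}=\max-\min$.

**Lemma 4.** *If $b$ is a $C^1$ embedded compact arc in $\mathbb C$ and $p$ is a point not on it, then*
$$\operatorname{osc}\arg(b-p)\le\operatorname{osc}\arg b'+\pi .$$

*Proof.* The arc $z=\log(b-p)$ is embedded. Put $\alpha=\operatorname{Im}z=\arg(b-p)$, so that $\arg z'=\arg b'-\alpha$. We may assume $\alpha$ is not constant. Let it attain its minimum at $s_1$ and its maximum at $s_2$. Reversing the arc if necessary, assume $s_1<s_2$.

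On the triangle $s_1\le u\le v\le s_2$, consider $(z(v)-z(u))/(v-u)$, extended by $z'(u)$ on the diagonal. This function is continuous and nowhere zero, so it has a continuous argument. On the two edges $u=s_1$ and $v=s_2$, it takes values in the closed upper half-plane. So its argument changes by at most $\pi$ in absolute value between $(s_1,s_1)$ and $(s_2,s_2)$.

Along the diagonal, this change equals $\arg b'(s_2)-\arg b'(s_1)-\operatorname{osc}\alpha$. The lemma follows. ∎

Orient $\xi=\ker\lambda\cong TM/\mathbb RX$ by $d\lambda$, and give it a metric. For a direction in $\xi$, let $\Theta\in\mathbb R/\pi\mathbb Z$ be its angle from the given line field. The linearized flow acts smoothly on the compact bundle of directions in $\xi$. So the derivative of $\Theta$ along this flow is bounded in absolute value by some $K>0$. This is the constant in the definition of small discs.

*Proof of Lemma 2 in case (b).* Identify $\Delta'$, oriented by $d\lambda$, with the closed unit disc in $\mathbb C$. Put $A=\int_{\Delta'}d\lambda<\pi/K$. Fix $s_0<1$, and let $\tau_*=\max_{[0,s_0]}|\tau|$. In what follows $s\le s_0$, and the $O(1)$ terms are bounded independently of $s$ and $s_0$. We have
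$$b'(s)=D\varphi^{\tau(s)}c'(s)+\tau'(s)X. \tag{2}$$

*The tangent of $b$.* Lift the angle $\Theta(D\varphi^tc'(s))$ to a continuous real function of $(s,t)\in[0,1]\times\mathbb R$. Its absolute value is at most $K|t|+O(1)$. By (2), $b'(s)$ is nonzero, and its angle $\Theta$ is the value of this function at $(s,\tau(s))$.

On directions tangent to $\Delta'$, the difference between $\Theta$ and the Euclidean angle has degree zero on each fibre. Since $\Delta'$ is a compact disc, this difference lifts to a bounded real function. Hence
$$\operatorname{osc}_{[0,s_0]}\arg b'\le2K\tau_*+O(1).$$

*The area enclosed by $b$.* Close up $b|_{[0,s]}$ with a straight segment. Let $w(p)$ be the winding number of the resulting loop around a point $p$ not on it. The segment changes the argument by at most $\pi$, so Lemma 4 gives $|w(p)|\le K\tau_*/\pi+O(1)$. The integral of $\lambda$ over the segment is $O(1)$. By Stokes' formula,
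$$\Big|\int_{b|_{[0,s]}}\lambda\Big|\le\Big|\int_{\Delta'}w\,d\lambda\Big|+O(1)\le\frac{KA}{\pi}\,\tau_*+O(1).$$

*The duration.* The flow preserves $\lambda$, and $\lambda(X)=1$. So (2) gives $\tau'=\lambda(b')-\lambda(c')$, and therefore $\tau(s)=\int_{b|_{[0,s]}}\lambda+O(1)$. Taking the maximum over $s\le s_0$ yields
$$\tau_*\le\frac{KA}{\pi}\,\tau_*+O(1).$$
Since $KA/\pi<1$, this bounds $\tau_*$ independently of $s_0$. ∎

This completes the proofs of the Theorem and the Corollary.

## 7. Complement: all transitive Reeb flows

At the cost of one deep theorem, the line field in (b) can be dropped.

**Proposition 5.** *The conclusions of the Theorem hold for every transitive $C^\infty$ Reeb flow on a closed 3-manifold.*

*Proof.* View $\xi$ as a complex line bundle. By Taubes [T, Thm 1], there are finitely many periodic orbits $L_j$ and positive integers $k_j$ such that $c_1(\xi)+2\,\mathrm{PD}(\sum k_jL_j)$ is torsion. Let $m\ge1$ annihilate this class, and put $L=\bigcup L_j$.

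Complex line bundles are classified by $c_1$. So $\xi^{\otimes m}$ has a smooth section $\zeta$ that vanishes exactly on $L$ and that, in a trivialization near each $L_j$, is a power of a complex coordinate $z$ transverse to $L_j=\{z=0\}$. For nonzero $v\in\xi$ over the invariant set $M\setminus L$, define
$$\Theta(v)=\tfrac1m\arg\big(v^{\otimes m}/\zeta\big)\in\mathbb R/\tfrac{2\pi}{m}\mathbb Z .$$

The derivative of $\Theta$ along the linearized flow is still bounded. Indeed, its only singular term near $L_j$ is a constant multiple of $\operatorname{Im}(dz(X)/z)$, and $dz(X)=O(|z|)$ because $L_j$ is an orbit.

Now require small discs also to avoid $L$. Sections 4–6 then apply unchanged with this $\Theta$. ∎

## References

[AM] M. Alves, M. Mazzucchelli, *From curve shortening to flat link stability and Birkhoff sections of geodesic flows*, preprint.

[BCL] J. Buzzi, S. Crovisier, Y. Lima, *Symbolic dynamics for large non-uniformly hyperbolic sets of three dimensional flows*, arXiv:2307.14319.

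[BCLLY] J. Buzzi, S. Crovisier, Y. Lima, C. Luo, D. Yang, *Symbolic dynamics for non-uniformly hyperbolic flows*, arXiv:2608.14095.

[BCS] J. Buzzi, S. Crovisier, O. Sarig, *Measures of maximal entropy for surface diffeomorphisms*, Ann. of Math. 195 (2022).

[BS] J. Buzzi, O. Sarig, *Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps*, Ergodic Theory Dynam. Systems 23 (2003).

[CKMS] G. Contreras, G. Knieper, M. Mazzucchelli, B. Schulz, *Surfaces of section for geodesic flows of closed surfaces*, arXiv:2204.11977.

[CKW] V. Climenhaga, G. Knieper, K. War, *Uniqueness of the measure of maximal entropy for geodesic flows on certain manifolds without conjugate points*, Adv. Math. 376 (2021).

[CR] R. Churchill, D. Rod, *Pathology in dynamical systems III: analytic Hamiltonians*, J. Differential Equations 37 (1980).

[H] H. Hopf, *Über die Drehung der Tangenten und Sehnen ebener Kurven*, Compositio Math. 2 (1935).

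[HHTU] F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi, R. Ures, *Uniqueness of SRB measures for transitive diffeomorphisms on surfaces*, Comm. Math. Phys. 306 (2011).

[HP] M. Hirsch, C. Pugh, *Stable manifolds and hyperbolic sets*, Proc. Sympos. Pure Math. 14 (1970).

[K] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).

[Kn] G. Knieper, *The uniqueness of the measure of maximal entropy for geodesic flows on rank 1 manifolds*, Ann. of Math. 148 (1998).

[LLS] F. Ledrappier, Y. Lima, O. Sarig, *Ergodic properties of equilibrium measures for smooth three dimensional flows*, Comment. Math. Helv. 91 (2016); arXiv:1504.00048.

[LOP] Y. Lima, D. Obata, M. Poletti, *Uniqueness of the measure of maximal entropy for geodesic flows on surfaces*, arXiv:2511.22022.

[LT] W. Lin, X. Tian, *A transitive $C^{1+\alpha}$ surface diffeomorphism with positive entropy has at most one measure of maximal entropy*, arXiv:2611.29387.

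[M] J. Moser, *Stable and Random Motions in Dynamical Systems*, Ann. of Math. Studies 77, Princeton, 1973.

[N] S. Newhouse, *Continuity properties of entropy*, Ann. of Math. 129 (1989).

[S] M. Shub, *Global Stability of Dynamical Systems*, Springer, 1987.

[T] C. H. Taubes, *The Seiberg–Witten equations and the Weinstein conjecture*, Geom. Topol. 11 (2007); arXiv:math/0611007.
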